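\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\z}{\Theta}
\newcommand{\ls}{|L|}
\newcommand{\pone}{\mathbb{P}^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{A short proof of Yuan's estimates for sections of determinant line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract:}
Consider the moduli space of semistable sheaves of Euler characteristic zero supported on a linear system $\ls$ of a simply connected surface. For curves of genus at most two, Yuan bounded the number of sections of the determinant line bundles on this space. We give a short proof of these bounds. In genus two it reduces to counting the sections of a line bundle on a double cover, and the hypothesis $\dim\ls\geq3$ is not needed. We also prove that sheaves with non-integral support do not affect the count, which fills a gap in the original argument.
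\end{flushleft}

\section{Introduction.}
Let $X$ be a smooth simply connected complex projective surface with canonical divisor $K$. Let $L$ be an effective line bundle, let $l=\dim\ls$, and let $g$ be the arithmetic genus of the members of $\ls$. In the Grothendieck group of $X$ take the classes $u=(0,L,\chi=0)$ and $c^r_n=r[\mo_X]-n[\mo_{pt}]$. Each of them defines a determinant line bundle on the moduli scheme of semistable sheaves of the other class, and Le Potier's strange duality predicts
\[h^0(M(u),\lambda_{c^r_n})=h^0(M(c^r_n),\lambda_u).\]

For $g\leq2$, Yuan computed the left hand side in \cite{Y1} on the plane and on two Hirzebruch surfaces. In \cite{Y2} it is bounded from above on any $X$ under the following two conditions, which we assume throughout.

\medskip
$(\mathbf{A}'_1)$ $L.K<0$.

$(\mathbf{A}'_2)$ If $L=L'+L''$ with $L',L''$ effective and nonzero, then $\dim|L'|+\dim|L''|\leq l-2$.
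\medskip

We reprove these bounds. The scheme $M(u)$ is not assumed to be reduced or irreducible.

\begin{thm}\label{one}
If $g\leq2$, then for all $n\geq0$
\[h^0(M(u),\lambda_{c^1_n})=h^0(M(c^1_n),\lambda_u).\]
For arbitrary $g$, this equality holds with $M(u)$ replaced by its open subscheme of sheaves with integral support.
\end{thm}

For $r\geq1$ put
\[Q^r_1(t)=1+\sum_{i=2}^rt^i,\qquad Q^r_2(t)=1+\sum_{i=2}^r\big((i+1)t^i+(i-2)t^{i+1}\big).\]
For $g=1,2$ define $y^r_{n,g}$ to be zero for $n<0$, and otherwise by
\[\sum_{n\geq0}y^r_{n,g}\,t^n=\frac{Q^r_g(t)}{(1-t)^{l+1}}.\]
The main results are the next two theorems.

\begin{thm}\label{two}
Let $g=1$ and $r\geq1$. Then $h^0(M(u),\lambda_{c^r_n})\leq y^r_{n,1}$ for all $n\in\mathbb{Z}$. If the inequality is strict at $n_0$, it is strict at every $n\geq n_0$.
\end{thm}

\begin{thm}\label{three}
Let $g=2$ and $r\geq1$. Then $h^0(M(u),\lambda_{c^r_n})\leq y^r_{n,2}$ for all $n\in\mathbb{Z}$. If the inequality is strict at $n_0$, it is strict at every $n\geq n_0$.
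\end{thm}

\begin{rem}
Theorems \ref{two} and \ref{three} are Theorems 1.2 and 1.3 of \cite{Y2}, the latter without its hypothesis $l\geq3$. Two series in the introduction of \cite{Y2} are misprinted with denominator $(1-t)^2$. The proofs there give $(1-t)^{l+1}$, as above.

Section 3 of \cite{Y2} takes for granted that certain spaces of sections vanish for $n\ll0$. This would fail if there were sections supported over the non-integral curves. We exclude such sections when $g\leq2$. Theorem 1.1 of \cite{Y2} states the bound for $r=1$ in every genus. For $g\geq3$ we obtain that bound on all of $M(u)$ if $-K$ is nef, or if the same vanishing is granted (Remark \ref{higher}), but we do not prove it unconditionally.
\end{rem}

The idea of the proof is to pull sections back along a parametrization of the theta divisor. A section whose pull back is zero is divisible by the theta function, so we can use induction on $r$. In genus one the parameter space is the linear system. In genus two it is the universal curve, which over the integral members is a double cover of $\pone\times\ls$. The two terms $(i+1)t^i$ and $(i-2)t^{i+1}$ count the even and the odd sections on this cover.

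An upper bound needs only left exactness. So in genus two we use no ampleness, no canonical class of the moduli space and no vanishing theorem on it. We also avoid the blow-up of $X$, the two auxiliary determinant divisors, the configuration of four curves and the recursion in \cite[\S\S4, 6]{Y2}.

Several ingredients come from earlier work. Induction along the theta divisor, the genus one computation and the restriction to a hyperplane are from \cite{Y1,Y2}. The parametrization is the classical Abel map. Yuan uses it in families, and computes the pull back of the theta bundle, in \cite[\S3.2]{Y3} and \cite{Y4}; see also \cite[\S4.5]{Y1} for genus two on Hirzebruch surfaces. Lemma \ref{dim} is an easy case of the dimension estimates of \cite{Y5}, and we prove it directly by the same kind of extension count. No result of \cite{Y2} is used.

Section 2 fixes notations and Section 3 removes the non-integral curves. Theorems \ref{one}, \ref{two} and \ref{three} are proved in Sections 4, 5 and 6 respectively.

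\section{Notations and standard facts.}
The support of a pure one-dimensional sheaf is the divisor whose multiplicities are the lengths of the generic stalks. Write $M=M(u)$, and let $\pi:M\to\ls$ be the support morphism. For $S\subset\ls$ put $M_S=\pi^{-1}(S)$. Let $U\subset\ls$ be the open set of integral curves. Its complement has codimension at least $2$ by $(\mathbf{A}'_2)$. The projections of a product $X\times Y$ to $Y$ and to $X$ are called $p$ and $q$.

Let $\z$ be the determinant line bundle of $[\mo_X]$. If a flat family $\mathcal{E}$ on $X\times Y$ induces $a:Y\to M$, then
\begin{equation}\label{univ}a^*\z\simeq(\det Rp_*\mathcal{E})^{-1}.\end{equation}
The bundle $\z$ has a canonical section $\theta$, which vanishes exactly at the sheaves $F$ with $H^0(F)\neq0$. Moreover $\lambda_{c^r_n}\simeq\z^r(n):=\z^r\otimes\pi^*\mo_{\ls}(n)$. See \cite[Chapter 8]{HL} and \cite[\S\S2--3]{Y1} for these basic properties. We also use four standard facts.

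\begin{itemize}
\item[(F1)] On an integral curve $B\subset X$, the torsion-free sheaves of rank one and fixed Euler characteristic form an irreducible projective scheme of dimension $p_a(B)$ \cite{AIK}.
\item[(F2)] For a smooth curve $C$ of genus $g\geq1$, the zero scheme of $\theta$ in $\Pic^{g-1}(C)$ is the reduced irreducible divisor $W_{g-1}$ of effective classes, and $h^0(\mo(W_{g-1}))=1$ \cite[Chapters I and IV]{ACGH}.
\item[(F3)] The dualizing sheaf of an integral projective Gorenstein curve of positive arithmetic genus is globally generated \cite[\S1]{Ha}.
\item[(F4)] At a quotient $F$ with kernel $G$, a Quot scheme has dimension at least $\hom(G,F)-\ext^1(G,F)$. In case of equality it is a local complete intersection there \cite[Proposition 2.2.8]{HL}.
\end{itemize}

Put $A=K+L$, so that $A|_C\simeq\omega_C$ for $C\in\ls$.

\begin{lemma}\label{basic}
$(1)$ We have $l=L^2+1-g\geq g$, and a general member of $\ls$ is smooth.

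$(2)$ Let $g\geq1$. Then $L$ is nef, $\chi(K)=1$, and $h^0(K+B)=p_a(B)$ for every integral curve $B$. The bundle $A$ is globally generated. It is trivial if $g=1$, and it is $\phi^*\mo(1)$ for a morphism $\phi:X\to\pone$ if $g=2$.
\end{lemma}
\begin{proof}
(1) Let $C\in U$. Since $H^1(\mo_X)=0$, the map $H^0(L)\to H^0(L|_C)$ is onto. Since $L^2=2g-2-L.K>2g-2$, we get $l=h^0(L|_C)=\chi(L|_C)=L^2+1-g\geq g$.

Let $x$ be a base point of $\ls$, with ideal $I_x\subset\mo_C$. Then $H^1(I_x\otimes L)\neq0$, so duality gives an injection $I_x\otimes L\to\omega_C$. It is an isomorphism, because $\chi(I_x\otimes L)=l-1\geq\chi(\omega_C)$. Thus $I_x$ is invertible and $C$ is smooth at $x$. Bertini's theorem applies away from the base points.

(2) The curve $C$ is integral with $C^2>0$, so $L$ is nef. Hence $H^0(K)=0$ by $(\mathbf{A}'_1)$. Also $H^1(K)=0$. So $\chi(K)=1$, and restriction $H^0(K+B)\to H^0(\omega_B)$ is bijective.

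The members of $\ls$ through a given point form a set of codimension at most one, so one of them is integral. Therefore $A$ is globally generated by (F3). The last assertion follows from $h^0(A)=g$.
\end{proof}

\section{Restriction to the locus of integral curves.}
In this section we prove the following statement.

\begin{prop}\label{restrict}
If $g\leq2$, the restriction $H^0(M,\z^r(n))\to H^0(M_U,\z^r(n))$ is bijective for all $r$ and $n$.
\end{prop}

We need two lemmas.

\begin{lemma}\label{multiple}
Let $g=1$ or $2$, and let $B$ be an integral curve of multiplicity at least $2$ in a member of $\ls$. Then $B\simeq\pone$ and $K.B\leq0$.
\end{lemma}
\begin{proof}
If $L.B=0$, then $h^0(L|_B)\leq1$ and $\dim|L-B|\geq l-1$, contrary to $(\mathbf{A}'_2)$. So $L.B\geq1$. As $A$ is nef, $2A.B\leq A.L\leq2$. Hence $K.B=A.B-L.B\leq0$.

The class $K+B=A-(L-B)$ is not effective. For $g=1$ this is because $A=0$. For $g=2$ it is because $A.(K+B)=A.B-2<0$. So $p_a(B)=0$.
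\end{proof}

For a divisor $C$ put $d(C)=C.(C+K)/2$. Then
\begin{equation}\label{add}d(C'+C'')=d(C')+d(C'')+C'.C''.\end{equation}

\begin{lemma}\label{dim}
Let $C$ be an effective divisor whose multiple components $B$ all satisfy $B\simeq\pone$ and $K.B\leq0$. Then the stack of pure sheaves with support $C$ has dimension at most $d(C)$.
\end{lemma}
\begin{proof}
We use induction on $C$, starting from $C=0$. Fix a component $B$. For a sheaf $F$, let $F_B$ be the kernel of the multiplication $F\to F(B)$ by an equation of $B$. If $F$ is pure with support $C$, then $F_B$ is a nonzero torsion-free sheaf on $B$, and $F/F_B\subset F(B)$ is pure. We construct an exact sequence of pure sheaves
\[0\to F'\to F\to F''\to0,\]
where $F'$ has support $hB$ for some $h\geq1$, $F'$ varies in a stack of dimension at most $d(hB)$, and $\Hom(F',F''\otimes K)=0$.

If $B$ has multiplicity one, take $F'=F_B$. By (F1) it varies in a stack of dimension $p_a(B)-1=d(B)$. The vanishing holds because $B$ is not a component of the support of $F''$.

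If $B$ is multiple, $F_B$ is a sum of line bundles on $\pone$. Let $F'=\mo_B(e)^{\oplus h}$ be the sum of those of largest degree. These sheaves form a stack of dimension
\[-h^2\leq-h^2-\tbinom h2K.B=d(hB).\]
The quotient $F''$ is pure, being an extension of $F/F_B$ by $F_B/F'$. The snake lemma gives an exact sequence
\[0\to F_B/F'\to F''_B\to F'(B).\]
After tensoring with $K$, both outer terms are sums of line bundles of degree less than $e$, since $K.B\leq0$ and $(K+B).B=-2$. Any map $F'\to F''\otimes K$ lands in $F''_B\otimes K$, and is therefore zero.

In both cases $\Ext^2(F'',F')=0$ by Serre duality. So the stack of extensions of $F''$ by $F'$ has dimension
\[\ext^1(F'',F')-\hom(F'',F')=-\chi(F'',F')=hB.(C-hB).\]
By induction $F''$ varies in dimension at most $d(C-hB)$. Only countably many numerical types occur, so (\ref{add}) gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restrict}]
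Let $g=1$ or $2$. The scheme $M$ is a good quotient, by $GL_N$, of an open subscheme $\Omega$ of a Quot scheme \cite[\S4.3]{HL}. The points of $\Omega$ are sequences
\[0\to G\to\mo_X(-m)^{\oplus N}\to F\to0,\qquad N=\chi(F(m)),\]
and $[\Omega/GL_N]$ is the stack of semistable sheaves of class $u$. By the two lemmas, every fibre of $\Omega\to\ls$ has dimension at most $N^2+g-1$. Let $\Omega_U$ be the preimage of $U$. Since $l+g-1=L^2$,
\[\dim\Omega\leq N^2+L^2,\qquad\dim(\Omega\setminus\Omega_U)\leq N^2+L^2-2.\]
As $F$ is pure of dimension one, $G$ is locally free and $\Ext^2(G,F)=0$. Hence
\[\hom(G,F)-\ext^1(G,F)=N^2-\chi(F,F)=N^2+L^2.\]
By (F4), $\Omega$ is Cohen--Macaulay of pure dimension $N^2+L^2$. So the sections over $\Omega_U$ of any line bundle on $\Omega$ extend uniquely to $\Omega$. Taking invariants gives the proposition.

For $g=0$ we show that $U=\ls$. This is clear if $l\leq1$. If $l\geq2$, a general pencil lies in $U$ and has $L^2=l-1$ simple base points. Blowing them up gives a $\pone$-bundle over $\pone$, which has Picard number $2$. So $X$ has Picard number $1$ and $L^2=1$, and every member of $\ls$ is integral.
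\end{proof}

\section{Division by the theta function.}
In this section $g$ is arbitrary. From now on $P$ denotes either $\ls$ or, when $l\geq2$, a general hyperplane of $\ls$. The hyperplane serves only for the assertions on strict inequality. Put $k=\dim P$ and $S=P\cap U$. Then $P\setminus S$ has codimension at least $2$ in $P$, so $H^0(S,\mo(n))=H^0(P,\mo(n))$. Let
\[Z^r_P(t)=\sum_{n\in\mathbb{Z}}h^0(M_S,\z^r(n))\,t^n,\]
and write $\preceq$ for coefficientwise inequality.

A sheaf $F$ in $M_U$ has rank one on an integral curve, so it is stable. Also $\Ext^2(F,F)^\vee=\Hom(F,F\otimes K)=0$, because $L.K<0$. Hence $M_U$ is smooth of dimension $L^2+1=l+g$. By Bertini's theorem, $M_S$ is smooth of dimension $k+g$. The fibres of the proper map $\pi:M_S\to S$ are irreducible of dimension $g$ by (F1). So $M_S$ is irreducible, and $\pi_*\mo_{M_S}=\mo_S$ by Stein factorization.

Let $D\subset M_S$ be the zero scheme of $\theta$.

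\begin{prop}\label{theta}
$(1)$ If $g\geq1$, then $D$ is a prime divisor dominating $S$.

$(2)$ The map $\theta:\mo_S\to\pi_*(\z|_{M_S})$ is an isomorphism.
\end{prop}
\begin{proof}
Every integral curve has a line bundle with $h^0=h^1=0$: take one of large degree and subtract general smooth points until no section is left. So $D$ contains no fibre of $\pi$. For $g=0$ this means that $D$ is empty, and (2) follows. Let $g\geq1$.

(1) By the description of the fibres, a prime divisor which does not dominate $S$ contains a fibre. Hence every component of $D$ maps onto $S$. On the Jacobian of a smooth member, $D$ cuts out a reduced irreducible divisor by (F2). So $D$ has one component, with multiplicity one.

(2) By (F2), a local section of $\pi_*\z$ is a multiple of $\theta$ on the Jacobian of each smooth member. By (1) it vanishes along $D$. Its quotient by $\theta$ is thus a local section of $\pi_*\mo_{M_S}=\mo_S$.
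\end{proof}

\begin{coro}\label{bound}
Let $g\geq1$, and let $a:Y\to M_S$ be a morphism whose image contains a dense subset of $D$. Then for $r\geq1$
\[Z^r_P(t)\preceq\frac1{(1-t)^{k+1}}+\sum_{i=2}^r\sum_{n\in\mathbb{Z}}h^0\big(Y,a^*(\z^i(n))\big)\,t^n.\]
\end{coro}
\begin{proof}
A section of $\z^i(n)$ killed by $a^*$ vanishes along the prime divisor $D$, so it is divisible by $\theta$. Hence
\[h^0(M_S,\z^i(n))\leq h^0(M_S,\z^{i-1}(n))+h^0\big(Y,a^*(\z^i(n))\big).\]
Sum over $2\leq i\leq r$ and use Proposition \ref{theta}(2).
\end{proof}

The next two lemmas are used in both remaining sections. Let $\mc\subset X\times S$ be the universal curve, a divisor of $L\boxtimes\mo_S(1)$. Then $\mw=\mo_{\mc}\otimes q^*A$ is a flat family over $S$ with fibres $\omega_C$.

\begin{lemma}\label{det}
If $g\geq1$, then $\det Rp_*\mw\simeq\mo_S(1)$.
\end{lemma}
\begin{proof}
Use $0\to K\boxtimes\mo_S(-1)\to A\boxtimes\mo_S\to\mw\to0$ and $\chi(K)=1$.
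\end{proof}

\begin{lemma}\label{strict}
Let $g=1$ or $2$, and $l\geq2$. Suppose that $Z^r_P(t)\preceq Q^r_g(t)/(1-t)^{k+1}$ for both choices of $P$. Then $y^r_{n,g}-h^0(M,\z^r(n))$ is nonnegative and nondecreasing in $n$.
\end{lemma}
\begin{proof}
Put $h_n=h^0(M_U,\z^r(n))$. This equals $h^0(M,\z^r(n))$ by Proposition \ref{restrict}. The choice $P=\ls$ gives $h_n\leq y^r_{n,g}$. For a general hyperplane $P$, the sequence
\[0\to\z^r(n-1)\to\z^r(n)\to\z^r(n)|_{M_S}\to0\]
on $M_U$ gives $h_n-h_{n-1}\leq h^0(M_S,\z^r(n))$. By hypothesis this is at most the coefficient of $t^n$ in $Q^r_g(t)/(1-t)^l$, which is $y^r_{n,g}-y^r_{n-1,g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Proposition \ref{theta}(2) gives $h^0(M_U,\z(n))=\binom{n+l}{n}$. The space $M(c^1_n)$ is the Hilbert scheme of $n$ points on $X$, and $H^0(M(c^1_n),\lambda_u)\simeq\mathrm{Sym}^nH^0(L)$ by \cite[Lemma 5.1]{EGL}. The dimensions agree. For $g\leq2$ apply Proposition \ref{restrict}.
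\end{proof}

\begin{rem}\label{higher}
This remark is not used later. For every $g$, the restriction $H^0(M,\z(n))\to H^0(M_U,\z(n))$ is onto by Proposition \ref{theta}(2). So the bound for $r=1$ on $M$ holds exactly when this map is injective, and it is then an equality. Here are two sufficient conditions.

(a) \emph{The divisor $-K$ is nef.} Then the stack of semistable sheaves with any given support in $\ls$ has dimension at most $g-1$ \cite[Corollary 1.3]{Y5}, and the proof of Proposition \ref{restrict} applies.

(b) \emph{For a general linear subspace $\Lambda\subseteq\ls$ of each positive dimension, $H^0(M_\Lambda,\z(m))=0$ for $m\ll0$.} This is the vanishing assumed in \cite[\S3]{Y2}. Suppose that $s\neq0$ lies in the kernel. The image of its support in $\ls$ has dimension $c\leq l-2$. Take $\Lambda$ general of codimension $c$. General hyperplanes avoid associated points, so the inclusion $\mo_M\cdot s\subset\z(n)$ stays injective on $M_\Lambda$. Thus $s|_{M_\Lambda}$ is nonzero and is supported over finitely many points. Dividing it by powers of a linear form which vanishes at none of them contradicts (b).
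\end{rem}

\section{The estimate for the genus one case.}
\begin{prop}\label{gone}
If $g=1$, then $Z^r_P(t)\preceq Q^r_1(t)/(1-t)^{k+1}$ for all $r\geq1$.
\end{prop}
\begin{proof}
The family $\mw$ has fibres $\mo_C$, so it defines a section $a:S\to M_S$ of $\pi$ with image $D$. By (\ref{univ}) and Lemma \ref{det}, $a^*(\z^i(n))\simeq\mo_S(n-i)$. Apply Corollary \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
For $l\geq2$, combine Proposition \ref{gone} with Lemma \ref{strict}.

For $l=1$ we show that equality always holds. Here $U=\ls$, and $M$ is a smooth elliptic surface with irreducible fibres and a section $D$. The fibres are therefore integral of arithmetic genus one, and $\z$ has degree one on them. So for $i\geq2$ we have $R^1\pi_*\z^{i-1}=0$ and an exact sequence
\[0\to\pi_*\z^{i-1}\to\pi_*\z^i\to\mo_{\pone}(-i)\to0.\]
We know that $\pi_*\z\simeq\mo$, and $\Ext^1(\mo(-i),\mo(-j))=0$ for $j<i$. By induction the sequences split, and $\pi_*\z^r\simeq\mo\oplus\bigoplus_{i=2}^r\mo(-i)$.
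\end{proof}

\section{The estimate for the genus two case.}
\begin{prop}\label{gtwo}
If $g=2$, then $Z^r_P(t)\preceq Q^r_2(t)/(1-t)^{k+1}$ for all $r\geq1$.
\end{prop}

The morphism $\phi$ of Lemma \ref{basic} has degree $A.L=2$ on each integral member of $\ls$. Hence
\[\psi:\mc\to\pone\times S,\qquad(x,C)\mapsto(\phi(x),C),\]
is finite of degree two. It is flat, because $\mc$ is Cohen--Macaulay and the target is smooth. Write $\mo(i,j)=\mo_{\pone}(i)\boxtimes\mo_S(j)$.

\begin{lemma}\label{cover}
$\psi_*\mo_{\mc}\simeq\mo\oplus\mo(-3,-1)$.
\end{lemma}
\begin{proof}
The trace gives $\psi_*\mo_{\mc}=\mo\oplus R^{-1}$ for a line bundle $R$. By adjunction $\omega_{\mc/S}\simeq(A\boxtimes\mo_S(1))|_{\mc}=\psi^*\mo(1,1)$, so $\omega_\psi\simeq\psi^*\mo(3,1)$. The duality $\psi_*\omega_\psi\simeq(\psi_*\mo_{\mc})^\vee$ now reads
\[(\mo\oplus R^{-1})\otimes\mo(3,1)\simeq\mo\oplus R.\]
Taking determinants gives $R^2\simeq\mo(6,2)$. Since $\Pic(\pone\times S)=\mathbb{Z}^2$, we get $R\simeq\mo(3,1)$.
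\end{proof}

\begin{lemma}\label{abel}
The rule $(x,C)\mapsto I_x\otimes\omega_C$, where $I_x\subset\mo_C$ is the ideal of $x$, defines a morphism $a:\mc\to M_S$ over $S$. Its image contains a dense subset of $D$, and $a^*\z\simeq\psi^*\mo(1,-1)$.
\end{lemma}
\begin{proof}
Let $\mw'$ be the pull back of $\mw$ to $X\times\mc$. Let $\Gamma\subset X\times\mc$ be the graph of the projection $\mc\to X$. It is a closed subscheme of $\mc\times_S\mc$, so restriction to $\Gamma$ gives an exact sequence
\[0\to\mathcal{E}\to\mw'\to\mo_\Gamma\otimes q^*A\to0.\]
The last two terms are flat over $\mc$. Hence $\mathcal{E}$ is a flat family with fibres $I_x\otimes\omega_C$. These have rank one on an integral curve and Euler characteristic zero, so $\mathcal{E}$ defines $a$. By (\ref{univ}) and Lemma \ref{det},
\[a^*\z\simeq(\det Rp_*\mw')^{-1}\otimes p_*(\mo_\Gamma\otimes q^*A)\simeq\psi^*\mo(0,-1)\otimes\psi^*\mo(1,0).\]
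For smooth $C$, the classes $\omega_C(-x)$ fill out $W_1$. These curves sweep out a dense subset of $D$ by Proposition \ref{theta}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{gtwo}]
By the two lemmas and the projection formula,
\[H^0\big(\mc,a^*(\z^i(n))\big)\simeq H^0\big(\pone\times S,\ \mo(i,n-i)\oplus\mo(i-3,n-i-1)\big).\]
For $i\geq2$ we have $h^0(\mo_{\pone}(i))=i+1$ and $h^0(\mo_{\pone}(i-3))=i-2$. Therefore
\[\sum_{n\in\mathbb{Z}}h^0\big(\mc,a^*(\z^i(n))\big)\,t^n=\frac{(i+1)t^i+(i-2)t^{i+1}}{(1-t)^{k+1}}.\]
Apply Corollary \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We have $l\geq2$ by Lemma \ref{basic}. The theorem follows from Proposition \ref{gtwo} and Lemma \ref{strict}.
\end{proof}

\end{document}
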